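\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
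\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

\begin{document}

\title{Richardson varieties and loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Every skew shape defines a Richardson variety in a complex Grassmannian. We
  construct a map from this variety to a space of loops in the infinite unitary
  group, cut out by rank conditions, and prove that the map is highly connected
  when the shape is long. In the resulting range of degrees, the integral
  homology of the Richardson variety is torsion-free, and we give a product
  formula for its Betti numbers. The case of ribbons proves the conjecture of
  Gonzales, Le, and Lowen that the direct limit of the toric Richardson
  varieties is equivalent to $\Omega\Sigma\CP^\infty$ as an $H$-space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\C^n$. A
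skew shape $\theta = \la/\mu$ in the $k \times (n-k)$ rectangle defines a
\emph{Richardson variety} $X_\theta \subset \Gr(k,n)$, the intersection of the
Schubert variety of $\la$ with the opposite Schubert variety of $\mu$. It is an
irreducible projective variety of dimension $|\theta|$, and it is usually
singular. The subject of this paper is the topology of $X_\theta$. We will show
that, when $\theta$ is long, the homotopy type of $X_\theta$ agrees in a range
of degrees with that of an explicit space of loops, and we will compute the
integral homology of this space.

The homology of a Schubert variety can be read from its affine paving, but
Richardson varieties need not have such pavings. Anderson and Payne
\cite{AP} identified $H^2(X_\theta;\Z)$ with the Picard group, which was
computed by Buch \cite{Bu}. Hlavinka \cite{Hl} found generators for the Chow
groups and for the lowest weight part of the rational homology. Beyond Schubert
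varieties, the only family whose cohomology has been determined, as far as we
know, is that of the toric Richardson varieties. These are the products of the
varieties defined by \emph{ribbons}, that is, connected skew shapes without a $2
\times 2$ square. Gonzales, Le, and Lowen \cite{GLL} constructed affine pavings
of these varieties and showed that their cohomology rings are truncations of the
ring of quasisymmetric functions; see \cite{BGST} for related results. They also
equipped a direct limit of the toric Richardson varieties with the structure of
a weak $H$-group. They conjectured that this limit is isomorphic to the
$H$-group $\Omega\Sigma\CP^\infty$, whose cohomology was identified with the
quasisymmetric functions by Baker and Richter \cite{BR}.

To state our results, regard a non-empty skew shape $\theta$ as the region
between two lattice paths with $n$ steps, from the southwest corner of the
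rectangle to the northeast corner. Let $w_i$ be the number of boxes of $\theta$
on the $i$-th northwest-to-southeast diagonal, with $w_0 = w_n = 0$. The $i$-th
step is \emph{up} if $w_i = w_{i-1}+1$ and \emph{down} if $w_i = w_{i-1}-1$.
Otherwise the step is \emph{level}; in this case the two paths move in the same
direction, and we call the step \emph{vertical} or \emph{horizontal}
accordingly. A \emph{peak} is a string of level steps, possibly empty, that is
immediately preceded by an up step and immediately followed by a down step. Its
\emph{height} is the value of $w_i$ along the string. Let $h_1, \dots, h_s$ be
the heights of the peaks, in order. Let $v_j$ be the smallest value of $w_i$
between the $j$-th peak and the next one, and set $v_s = 0$. We measure the
length of $\theta$ by the largest integer $c = c(\theta) \geq 0$ such that, for
every $j$, the $j$-th peak contains $c$ disjoint strings of consecutive steps,
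each with at least $h_j$ vertical steps and $h_j$ horizontal steps. Inserting
level steps in the peaks makes $c(\theta)$ arbitrarily large without changing
the numbers $h_j$ and $v_j$.

Let $U = \bigcup U(N)$ be the infinite unitary group. Its universal cover is the
group $\wU = \{ (g,x) \in U \times \R \mid \det g = e^{2\pi\sqrt{-1}\,x} \}$.
Write $\ee(A) = \exp(2\pi\sqrt{-1}\,A)$ for a Hermitian matrix $A$, and define
\[
  B_w \,=\, \{ (\ee(A), \tr A) \mid 0 \leq A \leq 1 \text{ and }
  \rank A \leq w \} \,\subset\, \wU \,.
\]
These spaces lift the rank filtration of $U$ studied by Miller \cite{Mi}. The
space $B_0$ is the identity element and $B_1$ is the suspension
$\Sigma\CP^\infty$. Let $\cL_\theta$ be the space of all loops $\ga : [0,n] \to
\wU$ such that
\begin{equation}\label{eqn:paths}
  \ga(i) \in B_{w_i} \quad\text{and}\quad
  \ga([i-1,i]) \subset B_{\max(w_{i-1},w_i)} \quad\text{for all $i$.}
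\end{equation}
The homotopy type of $\cL_\theta$ depends only on the numbers $h_j$ and $v_j$.
If $\theta$ has a single peak, of height $h$, then $\cL_\theta \simeq \Omega
B_h$.

\begin{thm}\label{thm:main}
  For every non-empty skew shape $\theta$ there is a $c(\theta)$-connected map
  $\Phi_\theta : X_\theta \to \cL_\theta$. In particular, $\Phi_\theta$ induces
  isomorphisms on homotopy, homology, and cohomology groups in all degrees
  smaller than $c(\theta)$.
\end{thm}

Given a partition $\nu$, let $d(\nu)$ be the number of distinct parts of $\nu$.
For $w \geq 0$ we set
\[
  f_w(t) \,=\, \sum_{\nu \neq \emptyset} \binom{d(\nu)-1}{w}\, t^{2|\nu|} \,,
\]
where the sum is over all non-empty partitions.

\begin{thm}\label{thm:betti}
  For $m < c(\theta)$, the group $H_m(X_\theta;\Z)$ is free abelian, and its
  rank is the coefficient of $t^m$ in
  \begin{equation}\label{eqn:series}
    \prod_{j=1}^s \frac{1 + t^{v_j} f_{v_j}(t)}{1 - t^{h_j-1} f_{h_j}(t)} \,.
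  \end{equation}
\end{thm}

For a ribbon, \eqref{eqn:series} equals $(1-t^2)/(1-2t^2)$, the Hilbert series
of the quasisymmetric functions, in agreement with \cite{GLL}. In general the
series has terms of odd degree exactly when some $h_j$ is even or some $v_j$ is
odd. This rules out affine pavings for large families of Richardson varieties
(Corollary~\ref{cor:odd}). We have not tried to optimize the bound $c(\theta)$,
and our results do not determine the homology above this bound.

A \emph{coordinate embedding} $X_\theta \to X_{\theta'}$ is a map of the form $V
\mapsto \iota(V) \oplus \C^J$, where $\iota : \C^n \to \C^N$ sends coordinate
vectors to coordinate vectors in increasing order, and $\C^J$ is spanned by some
of the remaining coordinate vectors. The direct sum of subspaces identifies
$X_\theta \times X_{\theta'}$ with the Richardson variety of the shape $\theta
\oplus \theta'$ obtained by placing $\theta'$ northeast of $\theta$. The next
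result is the conjecture of \cite{GLL}. We formulate it for any limit taken
along coordinate embeddings and any product induced by direct sums.

\begin{thm}\label{thm:toric}
  Let $R$ be the direct limit of a sequence of coordinate embeddings
  $X_{\theta_1} \to X_{\theta_2} \to \cdots$, where each $\theta_i$ is a ribbon.
  Assume that the variety of every ribbon has a coordinate embedding in some
  $X_{\theta_i}$.\smallskip

  \noindent{\rm(a)} There is a homotopy equivalence $\Phi : R \to
  \Omega\Sigma\CP^\infty$ whose restriction to each $X_{\theta_i}$ is homotopic
  to $\Phi_{\theta_i}$.\smallskip

  \noindent{\rm(b)} Let $R \times R \to R$ be a product whose restriction to
  each $X_{\theta_i} \times X_{\theta_i}$ is homotopic to a coordinate embedding
  in some $X_{\theta_j}$. Then $\Phi$ carries this product to the product of
  loops, up to homotopy.
\end{thm}

The map $\Phi_\theta$ is built from the upper-left submatrices of the orthogonal
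projection onto $V \in X_\theta$, whose eigenvalues form the Gelfand--Tsetlin
system \cite{GS}. The $i \times i$ submatrix has at most $w_i$ eigenvalues
different from $0$ and $1$, so its exponential gives a point of $B_{w_i}$.
Letting $i$ vary produces a loop, in the manner of Segal's scanning maps
\cite{Se}. The idea of exponentiating Hermitian matrices with spectrum in
$[0,1]$ comes from the proof of Bott periodicity outlined by McDuff \cite{McD}
and carried out in \cite{AgP, Be}, and our decomposition of $B_w$ follows Harris
\cite{Ha}. The main new step is a stability theorem for the fibers of the
exponential map in the presence of Schubert conditions
(Proposition~\ref{prop:flat}). It is proved by rotating subspaces in complex
planes chosen so that the Schubert conditions are preserved.

The sections are arranged as follows. Section~\ref{sec:herm} describes
Richardson varieties in terms of Hermitian matrices and defines $\Phi_\theta$.
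Section~\ref{sec:frames} contains the stability theorem, which is used in
Section~\ref{sec:homotopy} to prove Theorem~\ref{thm:main}.
Section~\ref{sec:betti} computes the homology of $\cL_\theta$. Finally,
Section~\ref{sec:toric} shows that $\Phi_\theta$ is compatible with coordinate
embeddings and products, and derives Theorem~\ref{thm:toric}.

\section{Hermitian matrices}\label{sec:herm}

In this section we set up our conventions and construct the map $\Phi_\theta$.

\subsection{Connectivity}

A map is \emph{$c$-connected}, for $c \geq 0$, if all its homotopy fibers are
$(c-1)$-connected. For $c=0$ this means that the map is surjective on path
components. The class of $c$-connected maps is closed under composition,
homotopy pullback, homotopy pushout, and homotopy colimits. We also use the
following rule.
\begin{equation}\label{eqn:cancel}
  \text{If $f$ and $g \circ f$ are $c$-connected, then so is $g$.}
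\end{equation}
Homotopy fiber products are denoted $\times^h$. Increasing unions of compact
spaces, such as $U$ and $B_w$, have the direct limit topology. The compact
spaces that occur below are semialgebraic, so they can be triangulated.

\subsection{Profiles}

Let $\C^i \subset \C^n$ be the span of the first $i$ coordinate vectors. The
orthogonal projection onto a subspace $V$ is denoted $P_V$.

\begin{defn}
  A \emph{profile} of length $n$ is a pair of sequences $(a_i)$ and $(b_i)$, for
  $0 \leq i \leq n$, which start at $0$, have increments in $\{0,1\}$, and
  satisfy $w_i := i - a_i - b_i \geq 0$. The $i$-th step is \emph{up},
  \emph{vertical}, \emph{horizontal}, or \emph{down} if $(a_i - a_{i-1}, b_i -
  b_{i-1})$ is $(0,0)$, $(1,0)$, $(0,1)$, or $(1,1)$, respectively. The
  \emph{final width} of the profile is $w_n$.
\end{defn}

A skew shape $\theta$ defines a profile of final width zero. Here $a_i$ is the
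number of vertical steps among the first $i$ steps of the southeast boundary,
and $b_i$ is the number of horizontal steps among the first $i$ steps of the
northwest boundary. The Schubert conditions defining $X_\theta$ can be written
as
\[
  X_\theta = \{ V \subset \C^n \mid \dim(V \cap \C^i) \geq a_i \text{ and }
  \dim(V^\perp \cap \C^i) \geq b_i \text{ for all } i \} \,.
\]

Let $A$ be a Hermitian $n \times n$ matrix with $0 \leq A \leq 1$, and let $A_i$
be its upper-left $i \times i$ submatrix. Since $A$ and $1-A$ are positive
semidefinite, we have
\begin{equation}\label{eqn:kernels}
  \ker(1-A_i) = \ker(1-A) \cap \C^i \quad\text{and}\quad
  \ker A_i = \ker A \cap \C^i \,.
\end{equation}
Any profile defines the compact space
\[
  Y = \{ 0 \leq A \leq 1 \mid \dim\ker(1-A_i) \geq a_i \text{ and }
  \dim\ker A_i \geq b_i \text{ for all } i \} \,.
\]
For the profile of a skew shape, the map $V \mapsto P_V$ identifies $X_\theta$
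with $Y$. In general we have a map
\[
  \pi : Y \to B_{w_n} \ ; \qquad \pi(A) = (\ee(A),\, \tr A - a_n) \,.
\]
Indeed, changing $a_n$ eigenvalues of $A$ from $1$ to $0$ preserves $\ee(A)$ and
gives a matrix of rank at most $w_n$.

\subsection{The map to the path space}

Given a profile, let $\cL$ be the space of paths $\ga : [0,n] \to \wU$ that
satisfy \eqref{eqn:paths}. We write $Y_i$ and $\cL_i$ for the spaces defined by
the first $i$ steps. For $A \in Y$ and $t \in [i-1,i]$, let $D = \diag(1, \dots,
1, t-i+1)$ be a diagonal $i \times i$ matrix, and set
\begin{equation}\label{eqn:Phi}
  \begin{split}
  A(t) &= \begin{cases}
    D A_i D & \text{if $a_i = a_{i-1}$,} \\
    1 - D(1-A_i)D & \text{if $a_i = a_{i-1}+1$,}
  \end{cases} \\
  \Phi(A)(t) &= (\ee(A(t)),\, \tr A(t) - a_i) \,.
  \end{split}
\end{equation}
The matrix $A(t)$ equals $A_i$ at $t=i$, and it equals the block diagonal matrix
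$A_{i-1} \oplus (a_i - a_{i-1})$ at $t = i-1$. The formulas for $\Phi(A)$
therefore define a continuous path.

\begin{lemma}\label{lemma:retract}
  If the $i$-th step is not down, then $A(t) \in Y_i$ for all $t \in [i-1,i]$.
  The map $Y_i \to Y_{i-1}$ given by $A \mapsto A_{i-1}$ is then a homotopy
  equivalence, with homotopy inverse $A \mapsto A \oplus (a_i - a_{i-1})$.
\end{lemma}
\begin{proof}
  Assume $a_i = a_{i-1}$. We have $0 \leq A(t) \leq D^2 \leq 1$ and $A(t)_{i-1}
  = A_{i-1}$. It follows from \eqref{eqn:kernels} that $\dim\ker(1-A(t)) \geq
  a_{i-1} = a_i$, and $\dim\ker A(t) \geq b_i$ holds because $\rank A(t) \leq
  \rank A_i$. If the step is vertical, the same argument applies to $1-A$. The
  matrices $A(t)$ give a deformation retraction of $Y_i$ onto the image of
  $Y_{i-1}$.
\end{proof}

If the $i$-th step is down, then $Y_i$ is contained in the space $Y_i^+$
obtained by changing this step to a vertical step. The change does not affect
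\eqref{eqn:Phi}, so Lemma~\ref{lemma:retract} shows that $\Phi(A)$ maps
$[i-1,i]$ into $B_{w_{i-1}}$. We have thus defined a map $\Phi : Y \to \cL$
satisfying $\Phi(A)(n) = \pi(A)$. The map $\Phi_\theta$ is the special case
given by the profile of $\theta$.

\section{Spaces of frames}\label{sec:frames}

In this section we study the spaces that will serve as fibers of $\pi$, and show
that they become equivalent when level steps are added to the profile.

\subsection{Flat profiles}

Fix a profile of length $n$ and final width $w$. Given integers $p,q \geq 0$
such that $r = w-p-q \geq 0$, let $F(p,q)$ be the space of triples $(K,u,L)$,
where $u = (u_1,\dots,u_r)$ is an orthonormal frame, $\C^n = K \oplus \langle
u_1, \dots, u_r \rangle \oplus L$ is an orthogonal decomposition, and
\[
  \dim K = a_n + p \,, \quad \dim L = b_n + q \,, \quad
  \dim(K \cap \C^i) \geq a_i \,, \quad \dim(L \cap \C^i) \geq b_i
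\]
for all $i$. The group $U(r)$ acts on $F(p,q)$ by changing the frame. For $r
\geq 1$ we have maps
\[
  \al_{p,q} : F(p,q) \to F(p+1,q) \quad\text{and}\quad
  \be_{p,q} : F(p,q) \to F(p,q+1) \,,
\]
where $\al_{p,q}$ moves $u_1$ from the frame into $K$, and $\be_{p,q}$ moves
$u_r$ into $L$. Since $U(r)$ is connected, moving a different frame vector gives
a homotopic map.

\begin{defn}
  The profile is \emph{$c$-flat} if all the maps $\al_{p,q}$ and $\be_{p,q}$ are
  $c$-connected.
\end{defn}

\begin{lemma}\label{lemma:zero}
  Every profile is $0$-flat.
\end{lemma}
\begin{proof}
  It is enough to show that $F(p,q)$ is non-empty and connected. To find a
  point, go through the steps in order. Assign the $i$-th coordinate vector to
  $K$ if the step is vertical, and to $L$ if it is horizontal. If the step is
  down, assign this vector to $K$ and assign one of the $w_{i-1} \geq 1$ earlier
  unused vectors to $L$. Finally, distribute the $w$ remaining vectors among
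  $K$, $L$, and the frame. The flags $K \subset L^\perp$ form an intersection of
  opposite Schubert varieties, which is irreducible since it is non-empty
  \cite{Ri}, and $F(p,q)$ is a principal $U(r)$-bundle over this variety.
\end{proof}

\subsection{Adding a horizontal step}

Append a horizontal step to the profile, and let $F'(p,q)$, $\al'_{p,q}$, and
$\be'_{p,q}$ be the resulting spaces and maps. Let $e$ be the last coordinate
vector of $\C^{n+1}$. A point of $F'(p,q)$ has $\dim K = a_n+p$ and $\dim L =
b_n+q+1$, and the remaining conditions involve only $K \cap \C^n$ and $L \cap
\C^n$. By adding $e$ to $L$, to $K$, or to the end of the frame, we obtain
embeddings
\[
  \begin{aligned}
  \iota_L &: F(p,q) \to F'(p,q) \,, \\
  \iota_K &: F(p-1,q+1) \to F'(p,q) && \text{for $p \geq 1$,} \\
  \iota_u &: F(p,q+1) \to F'(p,q) && \text{for $r \geq 1$.}
  \end{aligned}
\]
Let $Q \subset F'(p,q)$ be the subspace where the frame is orthogonal to $e$.
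Notice that $Q = F'(p,q)$ when $r=0$.

\begin{lemma}\label{lemma:pushout}
  If $p=0$, then $\iota_L : F(p,q) \to Q$ is a homeomorphism. If $p \geq 1$,
  then $\iota_L$ and $\iota_K$ exhibit $Q$ as the homotopy pushout of
  \[
    F(p,q) \xleftarrow{\ \al_{p-1,q}\ } F(p-1,q)
    \xrightarrow{\ \be_{p-1,q}\ } F(p-1,q+1) \,.
  \]
\end{lemma}
\begin{proof}
  We have $e \in K \oplus L$ at each point of $Q$. If $p=0$, then $K \subset
  \C^n$, so $e \in L$. Assume $p \geq 1$. A point $(K_0, (u_0, \dots, u_r),
  L_0)$ of $F(p-1,q)$ and an angle $\phi \in [0,\pi/2]$ define the point of $Q$
  with frame $(u_1,\dots,u_r)$ and
  \[
    K = K_0 \oplus \langle \cos\phi\, u_0 + \sin\phi\, e \rangle \,, \qquad
    L = L_0 \oplus \langle -\sin\phi\, u_0 + \cos\phi\, e \rangle \,.
  \]
  Each point of $Q$ with $e \notin K$ and $e \notin L$ arises exactly once, with
  $0 < \phi < \pi/2$. Indeed, $K_0 = K \cap \C^n$, $L_0 = L \cap \C^n$, and
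  $\cos\phi\, u_0 + \sin\phi\, e$ is the unit vector in the direction of $P_K
  e$. The other points of $Q$ form the images of $\iota_L$ and $\iota_K$. By
  compactness, $Q$ is the double mapping cylinder of the two maps that move
  $u_0$ into $K_0$ and into $L_0$.
\end{proof}

\begin{lemma}\label{lemma:gain}
  Assume that the original profile is $c$-flat and $r \geq 1$. Then $\iota_u$ is
  $(c+1)$-connected, and $\iota_L$ is homotopic to $\iota_u \circ \be_{p,q}$.
\end{lemma}
\begin{proof}
  Regard a frame as an isometry $u : \C^r \to \C^{n+1}$. The vector $u^* e$
  defines a $U(r)$-equivariant map from $F'(p,q)$ to the unit ball $D^{2r}
  \subset \C^r$. The fiber over $0$ is $Q$. The fiber over the last coordinate
  vector $\epsilon \in \C^r$ is the image of $\iota_u$, which we identify with
  $F = F(p,q+1)$. The inverse image of the unit sphere is therefore $U(r)
  \times_{U(r-1)} F$.

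  Define $\rho : D^{2r} \times Q \to F'(p,q)$ as follows. Write $z \in D^{2r}$
  as $z = \sin\phi\,\zeta$ with $|\zeta|=1$ and $\phi \in [0,\pi/2]$, and let $x
  = (K,u,L) \in Q$. Set $y = u(\zeta) \in \C^n$. Then $\rho(z,x)$ is the image
  of $x$ under the rotation
  \[
    y \mapsto \cos\phi\, y + \sin\phi\, e \,, \qquad
    e \mapsto -\sin\phi\, y + \cos\phi\, e
  \]
  that fixes $\langle y,e \rangle^\perp$ pointwise. This rotation fixes $K \cap
  \C^n$ and $L \cap \C^n$, so $\rho(z,x)$ belongs to $F'(p,q)$. The map $\rho$
  is continuous and equivariant, and $\rho(z,x)$ lies over $z$. For $0<|z|<1$,
  any point $(K,u,L)$ over $z$ determines a unit vector $y \in \C^n$ by
  $u(\zeta) = \cos\phi\, y + \sin\phi\, e$, and the inverse rotation carries the
  point into $Q$ for the same reason. Hence $\rho$ is bijective over the open
  ball. It follows that $F'(p,q)$ is obtained by attaching $D^{2r} \times Q$ to
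  $U(r) \times_{U(r-1)} F$ along
  \[
    S^{2r-1} \times Q = U(r) \times_{U(r-1)} Q \,,
  \]
  and the attaching map is induced by $g = \rho(\epsilon,-) : Q \to F$.

  We have $g \circ \iota_L = \be_{p,q}$, so the maps $\rho(t\epsilon,
  \iota_L(-))$ give a homotopy from $\iota_L$ to $\iota_u \circ \be_{p,q}$.
  Since $\iota_L : F(p,q) \to Q$ is $c$-connected by Lemma~\ref{lemma:pushout},
  it follows from \eqref{eqn:cancel} that $g$ is $c$-connected.

  Replace $F$ with the mapping cylinder $M \supset Q$ of $g$ in the above
  description of $F'(p,q)$. This does not change the homotopy type. The
  resulting space contains $M \cup_Q (D^{2r} \times Q)$, which deformation
  retracts onto $F$. Lift a characteristic map $(D^{2r-1}, S^{2r-2}) \to
  (S^{2r-1}, \epsilon)$ to $U(r)$. This lift shows that the whole space is
  obtained from $M \cup_Q (D^{2r} \times Q)$ by attaching the product of pairs
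  $(D^{2r-1}, S^{2r-2}) \times (M,Q)$. This product is $(c+2r-1)$-connected,
  hence so is $\iota_u$.
\end{proof}

\subsection{Stability}

Exchanging $a_i$ with $b_i$ and $K$ with $L$ turns horizontal steps into
vertical steps. The \emph{stabilization map} $F(p,q) \to F'(p,q)$ of a level
step adds $e$ to $L$ if the step is horizontal, and to $K$ if it is vertical.

\begin{prop}\label{prop:flat}
  Consider a $c$-flat profile of final width $w$.\smallskip

  \noindent{\rm(a)} If a level step is appended, then the new profile is
  $c$-flat and all stabilization maps are $c$-connected.\smallskip

  \noindent{\rm(b)} If a down step is appended, then the new profile is
  $c$-flat.\smallskip

  \noindent{\rm(c)} If a string of level steps is appended, with at least $w$
  vertical steps and $w$ horizontal steps, then the new profile is $(c+1)$-flat.
\end{prop}
\begin{proof}
  Append a horizontal step and let $m \in \{c, c+1\}$. We claim that the
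  following statements hold.
  \begin{enumerate}
  \item[(i)] If all maps $\be_{*,q}$ are $m$-connected, then so is $\iota_L :
    F(p,q) \to F'(p,q)$.
  \item[(ii)] If all maps $\be_{*,q+1}$ are $m$-connected, then so is
    $\be'_{p,q}$.
  \item[(iii)] If all maps $\al_{p,*}$ are $m$-connected, then so is
    $\al'_{p,q}$.
  \end{enumerate}
  Statement (i) follows from Lemma~\ref{lemma:pushout} when $r=0$, and from
  Lemma~\ref{lemma:gain} when $r \geq 1$. Since $\iota_u$ is $(c+1)$-connected,
  \eqref{eqn:cancel} allows us to prove (ii) and (iii) after composing with
  $\iota_u$. The map $\be'_{p,q} \circ \iota_u$ equals $\iota_L : F(p,q+1) \to
  F'(p,q+1)$, so (ii) follows from (i). If $r \geq 2$, then $\al'_{p,q} \circ
  \iota_u = \iota_u \circ \al_{p,q+1}$. If $r=1$, then $\al'_{p,q} \circ
  \iota_u$ equals $\iota_K : F(p,q+1) \to F'(p+1,q)$, which is a homotopy
  pushout of $\al_{p,q}$ by Lemma~\ref{lemma:pushout}. This proves (iii).

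  Part (a) is the case $m=c$ of these statements and their analogues for a
  vertical step. Part (b) follows because the spaces of frames after a down step
  are the spaces $F'(p+1,q)$.

  For part (c), let $q_0 \geq 0$ be minimal such that $\be_{p,q}$ is
  $(c+1)$-connected whenever $q \geq q_0$. We have $q_0 \leq w$, as there are no
  maps $\be_{p,q}$ with $q \geq w$. A horizontal step decreases $q_0$ if it is
  positive, by (ii). No level step increases $q_0$, by (ii) and the vertical
  analogue of (iii). Hence $q_0=0$ at the end of the string. The maps
  $\al_{p,q}$ are treated symmetrically.
\end{proof}

\section{The homotopy type of a Richardson variety}\label{sec:homotopy}

In this section we prove Theorem~\ref{thm:main}. We need the following theorem
of Puppe \cite{Pu}.

\begin{thm}\label{thm:puppe}
  Let $Z_S \to C_S$ be a natural transformation between diagrams of spaces
  indexed by a finite poset. If all naturality squares are homotopy cartesian,
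  then for each $S$ the square formed by $Z_S \to C_S$ and $\hocolim Z \to
  \hocolim C$ is homotopy cartesian.
\end{thm}

\subsection{Decomposition by eigenvalues}

Fix a profile of length $n$ and final width $w \geq 1$. Given a non-empty subset
$S = \{s_0 < \dots < s_m\}$ of $\{0,\dots,w\}$, set $G_S = \prod_{j=1}^m U(s_j -
s_{j-1})$ and
\[
  Z_S = F(s_0, w-s_m)/G_S \,, \qquad C_S = \St_{s_m-s_0}/G_S \,.
\]
Here $\St_r$ is the contractible space of orthonormal $r$-frames in $\C^\infty$.
A point of $Z_S$ is a flag $K = V_{s_0} \subset \dots \subset V_{s_m} = L^\perp$
with $\dim V_s = a_n + s$. A point of $C_S$ is a sequence $(W_1,\dots,W_m)$ of
mutually orthogonal subspaces. Define $Z_S \to C_S$ by $W_j = V_{s_j} \cap
V_{s_{j-1}}^\perp$. This map is natural for the removal of an element from $S$,
which forgets a step of the flag, and which either adds two consecutive spaces
$W_j$ or discards the first or last one.

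By the spectral theorem, each $A \in Y$ can be written uniquely as $A = \sum_{s
\in S} t_s P_{V_s}$, with $(V_s) \in Z_S$ and $(t_s)$ in the interior of the
simplex with vertex set $S$. We have
\[
  \pi(A) = \Big( \ee\Big(\sum_{j=1}^m (t_{s_j} + \dots + t_{s_m}) P_{W_j}\Big),
  \ \sum_{s \in S} s\, t_s \Big) \,.
\]
Every point $(g,x) \in B_w$ has a unique expression of the latter form. Indeed,
the eigenspaces and eigenvalues of $g$ determine the spaces $W_j$ and the
sequence $t_{s_0}, \dots, t_{s_m}$, after which $x$ determines $s_0$. These
parametrizations extend continuously to the closed simplices, compatibly with
the maps of the two diagrams. Using compactness in each $\C^N$, we obtain
homeomorphisms
\[
  Y = \hocolim_S Z_S \quad\text{and}\quad B_w = \hocolim_S C_S \,.
\]
The homotopy colimits over the subsets with $w \notin S$ are
\[
  Y^- = \{ A \in Y \mid \dim\ker A \geq b_n+1 \} \quad\text{and}\quad
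  B_{w-1} \,.
\]

\begin{prop}\label{prop:cartesian}
  If the profile is $c$-flat, then the natural map $Y^- \to Y \times^h_{B_w}
  B_{w-1}$ is $c$-connected.
\end{prop}
\begin{proof}
  Append infinitely many level steps, alternately vertical and horizontal. The
  stabilization maps do not change the frames, and they commute with $\al_{p,q}$
  and $\be_{p,q}$. We may therefore form direct limits $\widehat F(p,q)$,
  $\widehat Z_S$, $\widehat Y$, and $\widehat Y^-$, together with maps $\widehat
  Z_S \to C_S$. The inclusion $Y \to \widehat Y$ is a weak equivalence over
  $B_w$ by Lemma~\ref{lemma:retract}. Proposition~\ref{prop:flat}(a) shows that
  $F(p,q) \to \widehat F(p,q)$ is $c$-connected. The same then holds for $Z_S
  \to \widehat Z_S$, and hence for $Y^- \to \widehat Y^-$. It remains to show
  that $\widehat Y^- \to \widehat Y \times^h_{B_w} B_{w-1}$ is a weak
  equivalence.

  The pullback of the universal bundle $\St_{s_m-s_0} \to C_S$ to $\widehat Z_S$
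  is $\widehat F(s_0, w-s_m)$, so this space is the homotopy fiber of $\widehat
  Z_S \to C_S$. The maps between these fibers are compositions of the limits of
  $\al_{p,q}$ and $\be_{p,q}$, which are weak equivalences by
  Proposition~\ref{prop:flat}(c). Since each $C_S$ is connected, all naturality
  squares are homotopy cartesian. Apply Theorem~\ref{thm:puppe} to the full
  diagram and to the subdiagram with $w \notin S$. As $C_{\{0\}}$ is a point, we
  find that $\widehat Z_{\{0\}}$ is the homotopy fiber of both $\widehat Y \to
  B_w$ and $\widehat Y^- \to B_{w-1}$. The result follows because $B_{w-1}$ is
  connected.
\end{proof}

\subsection{The approximation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set $c = c(\theta)$. We show by induction on $i$ that $\Phi : Y_i \to \cL_i$
  is $c$-connected. Both spaces are points for $i=0$. If the $i$-th step is not
  down, then $Y_i \to Y_{i-1}$ is a homotopy equivalence by
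  Lemma~\ref{lemma:retract}. The restriction $\cL_i \to \cL_{i-1}$ is also a
  homotopy equivalence, since the last segment of a path can be shrunk to its
  starting point. These maps commute with $\Phi$, which completes the induction
  step in this case.

  Assume that the $i$-th step is down, and set $w = w_{i-1}$. Let $Y_i^+$ and
  $\cL_i^+$ be defined by the profile in which this step is changed to a
  vertical step. The previous paragraph shows that $\Phi : Y_i^+ \to \cL_i^+$ is
  $c$-connected. The last up step before the $i$-th step is followed by a peak
  of $\theta$. By Lemma~\ref{lemma:zero} and Proposition~\ref{prop:flat}, the
  profile is $c$-flat at the end of this peak and remains so under the
  subsequent level and down steps. The profile of $Y_i^+$ is therefore $c$-flat.
  Since $Y_i = (Y_i^+)^-$, Proposition~\ref{prop:cartesian} shows that the first
  map in
  \[
    Y_i \longrightarrow Y_i^+ \times^h_{B_w} B_{w-1} \longrightarrow
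    \cL_i^+ \times^h_{B_w} B_{w-1}
  \]
  is $c$-connected. The second map is $c$-connected because it is a homotopy
  pullback of $Y_i^+ \to \cL_i^+$. Finally, evaluation at the endpoint is a
  fibration $\cL_i^+ \to B_w$, and the inverse image of $B_{w-1}$ is $\cL_i$.
  The displayed composition is thus equivalent to $\Phi : Y_i \to \cL_i$.
\end{proof}

\section{Betti numbers}\label{sec:betti}

In this section we compute the homology of $\cL_\theta$, starting with the
cohomology of $B_w$.

\subsection{The rank filtration}

Given a line $\ell \subset \C^\infty$ and $t \in [0,1]$, set $\tau(\ell,t) =
(\ee(tP_\ell), t) \in B_1$. We say that $\ell$ has \emph{index} $i$ if $\ell \in
\CP^i \smallsetminus \CP^{i-1}$. Recall the cell decomposition of the unitary
group from \cite[Ch.~IV]{SE}. Each element of $U$ has a unique normal form
\[
  \ee(t_1 P_{\ell_1}) \cdots \ee(t_r P_{\ell_r}) \,,
\]
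where $0 < t_j < 1$ and the lines $\ell_j$ have strictly decreasing indices. The
normal forms with positive indices represent the cosets in $U/U(1)$. This gives
$U/U(1)$ one cell for each finite set $I$ of positive integers. The cohomology
of $U/U(1) \simeq \wU$ is the exterior algebra $\Lambda$ on primitive classes
$x_i$ of degree $2i+1$, for $i \geq 1$, and the monomials $x_I$ are dual to the
cells, up to sign. Let $\Lambda^{>w}$ be the span of the monomials with $|I| >
w$.

\begin{prop}\label{prop:Bw}
  {\rm(a)} Any product of $w$ elements of $B_1$ belongs to $B_w$.\smallskip

  \noindent{\rm(b)} The space $B_w$ is $2$-connected, and restriction from $\wU$
  gives $H^*(B_w;\Z) = \Lambda/\Lambda^{>w}$.
\end{prop}
\begin{proof}
  Given $g \in U$, write $g = \ee(A)$ with the eigenvalues of $A$ in $[0,1)$,
  and set $\sigma(g) = \tr A$. The definition of $B_w$ shows that
  \begin{equation}\label{eqn:member}
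    (g,x) \in B_w \ \Leftrightarrow \
    x - \sigma(g) \in \{0, 1, \dots, w - \rank(g-1)\} \,.
  \end{equation}
  Let $\ell_1, \dots, \ell_r$ be linearly independent lines, let $0<t_j<1$, and
  set $g = \prod \ee(t_j P_{\ell_j})$. The $j$-th factor changes a vector by an
  element of $\ell_j$, so a vector fixed by $g$ is fixed by every factor. Hence
  $\rank(g-1) = r$, and $\sigma(g) - \sum t_j$ is a continuous integer-valued
  function on the connected space of such data. This function vanishes when the
  lines are orthogonal, so $\sigma(g) = \sum t_j$. For $r=w$ we obtain $\prod
  \tau(\ell_j,t_j) \in B_w$, and part (a) follows because $B_w$ is closed.

  Now let $g$ be a normal form with $r$ factors of positive index, and let
  $\ell_0 = \C^1$. The points of $\wU$ over the coset $gU(1)$ are $(g\,\ee(t
  P_{\ell_0}), \sigma(g)+t)$ for $t \in \R$. By \eqref{eqn:member} and the above
  calculation, such a point belongs to $B_w$ if and only if $0 \leq t \leq w-r$.
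  The image of $B_w \to U/U(1)$ is therefore the union of the cells with $|I|
  \leq w$, and the fibers are intervals or points. The Vietoris--Begle theorem,
  applied over each $U(N)/U(1)$, gives the cohomology of $B_w$. For $w \geq 1$
  the space $B_w$ is simply connected, being a homotopy colimit of the simply
  connected spaces $C_S$ over a contractible poset. It is then $2$-connected by
  the Hurewicz theorem.
\end{proof}

Let $E_w$ be the homotopy fiber of the inclusion $B_w \to \wU$; it is simply
connected. Given a field $\bK$ and a space $Z$, set $P_\bK(Z) = \sum \dim
H^m(Z;\bK)\, t^m$. Inequalities between power series are understood
coefficientwise.

\begin{lemma}\label{lemma:bound}
  For every field $\bK$ we have $P_\bK(E_w) \leq 1 + t^w f_w(t)$. If $w \geq 1$,
  then $P_\bK(\Omega E_w) \leq (1 - t^{w-1} f_w(t))^{-1}$.
\end{lemma}
\begin{proof}
  We take all coefficients in $\bK$. The Eilenberg--Moore spectral sequence
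  \cite[Ch.~7]{McC} for $E_w$ starts from
  $\operatorname{Tor}^\Lambda(\Lambda/\Lambda^{>w}, \bK)$. This is the homology
  of $\Lambda/\Lambda^{>w} \otimes \Gamma$, where $\Gamma$ is the divided power
  algebra on classes $z_i$ of total degree $2i$, and $dz_i = x_i$. Give both
  $x_i$ and $z_i$ the multidegree of a single part of size $i$. The complex is
  then a direct sum over partitions $\nu$. If $I$ is the set of distinct parts
  of $\nu$, then the corresponding summand has one basis element of degree
  $2|\nu| + |J|$ for each subset $J \subset I$ with $|J| \leq w$. It is the
  augmented cochain complex of the $(w-1)$-skeleton of the simplex on $I$. For
  $\nu \neq \emptyset$, its homology has dimension $\binom{|I|-1}{w}$ and is
  concentrated in degree $2|\nu|+w$. This proves the first inequality. The
  second follows because the Eilenberg--Moore spectral sequence for $\Omega E_w$
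  starts from the reduced bar construction of $H^*(E_w)$.
\end{proof}

\subsection{The homology of the loop space}

Fix an integer $N$, and let $T_w$ be the subspace of $T = S^3 \times S^5 \times
\dots \times S^{2N+1}$ where at most $w$ coordinates differ from the base point.
Let $E'_w$ be the homotopy fiber of $T_w \to T$. For $1 \leq w < N$, a theorem
of Porter \cite{Po} states that $E'_w$ is homotopy equivalent to a wedge of
spaces
\begin{equation}\label{eqn:porter}
  \Sigma^w \bigwedge_{i \in I} \Omega S^{2i+1} \,,
\end{equation}
with $\binom{|I|-1}{w}$ copies for each subset $I \subset \{1,\dots,N\}$ with
$|I| > w$.

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
  By Theorem~\ref{thm:main} it suffices to show that $\cL_\theta$ has
  torsion-free homology with Poincar\'e series \eqref{eqn:series}. If the $i$-th
  step is not down, then $\cL_{i-1} \simeq \cL_i$ as spaces over $B_{w_i}$. If
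  it is down, then $\cL_i = \cL_{i-1} \times^h_{B_{w_{i-1}}} B_{w_i}$. By
  combining the fiber products that follow each peak, we obtain $\cL_\theta
  \simeq M_s$, where $M_0$ is a point and
  \begin{equation}\label{eqn:tower}
    M_j = M_{j-1} \times^h_{B_{h_j}} B_{v_j} \,.
  \end{equation}
  Here $M_{j-1}$ maps to $B_{h_j}$ through $B_{v_{j-1}}$, with $v_0 = 0$. Notice
  that $v_{j-1} < h_j$ and $v_j < h_j$.

  The fiber of $M_j \to M_{j-1}$ is the homotopy fiber of $B_{v_j} \to B_{h_j}$,
  or equivalently of $E_{v_j} \to E_{h_j}$. It therefore fibers over $E_{v_j}$
  with fiber $\Omega E_{h_j}$. By Proposition~\ref{prop:Bw}(b), the spaces $M_j$
  are simply connected and have finitely generated homology groups. The Serre
  spectral sequence and Lemma~\ref{lemma:bound} show that $P_\bK(M_s)$ is
  bounded above by \eqref{eqn:series} for every field $\bK$. We will prove that
  equality holds for $\bK = \Q$. The universal coefficient theorem then implies
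  that there is no torsion.

  Since $B_1 = \Sigma\CP^\infty$ is rationally a wedge of spheres, there are
  based maps $S^{2i+1} \to B_1$ that pull back $x_i$ to a non-zero class. Their
  ordered product is a map $T \to \wU$, which sends $T_w$ into $B_w$ by
  Proposition~\ref{prop:Bw}(a). As $x_i$ is primitive, its pullback to $T$ is a
  non-zero multiple of the class of the $i$-th factor.
  Proposition~\ref{prop:Bw}(b) now shows that $T_w \to B_w$ is an isomorphism on
  rational cohomology in degrees at most $2N+2$. Define $M'_j$ by
  \eqref{eqn:tower}, using the spaces $T_w$ in place of $B_w$. The long exact
  sequences of homotopy groups show that $M'_s \to M_s$ is a rational
  equivalence in a range of degrees that tends to infinity with $N$.

  A point of $E'_w$ is an $N$-tuple of paths in the spheres, all starting at the
  base points, such that at most $w$ of them end elsewhere. Shrinking the paths
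  one at a time shows that $E'_v \to E'_h$ is null-homotopic whenever $v<h$. The
  homotopy fiber of $T_v \to T_h$ is therefore equivalent to $E'_v \times \Omega
  E'_h$. Moreover, the composition $M'_{j-1} \to T_{v_{j-1}} \to T$ is
  null-homotopic by induction on $j$, so $M'_{j-1} \to T_{h_j}$ factors up to
  homotopy through $E'_{v_{j-1}} \to E'_{h_j}$ and is also null-homotopic. We
  deduce that
  \[
    M'_s \,\simeq\, \prod_{j=1}^s E'_{v_j} \times \Omega E'_{h_j} \,.
  \]
  The reduced Poincar\'e series of $\Omega S^{2i+1}$ is $t^{2i}/(1-t^{2i})$. It
  follows from \eqref{eqn:porter}, or from $E'_0 = \Omega T$ when $w=0$, that
  $P_\Q(E'_w)$ tends to $1 + t^w f_w(t)$ as $N \to \infty$. For $w \geq 1$ the
  space $E'_w$ is a suspension, so the Bott--Samelson theorem shows that
  $P_\Q(\Omega E'_w)$ tends to $(1 - t^{w-1} f_w(t))^{-1}$. Hence $P_\Q(M_s)$
  equals \eqref{eqn:series}.
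\end{proof}

\begin{cor}\label{cor:odd}
  Assume that $c(\theta) > h_j^2+4h_j+1$ for some even $h_j$, or that $c(\theta)
  > v_j^2+4v_j+2$ for some odd $v_j$. Then $X_\theta$ has non-zero rational
  homology in odd degree, so it has no affine paving.
\end{cor}
\begin{proof}
  The lowest term of $f_w(t)$ is $t^{(w+1)(w+2)}$, and all factors of
  \eqref{eqn:series} have constant term $1$ and non-negative coefficients.
\end{proof}

\begin{example}
  Let $\delta_m = (m, m-1, \dots, 1)$, and set $\theta = \delta_m/\delta_{m-2h}$
  with $m \geq 2h$. This shape has a single peak, of height $h$, consisting of
  $2m-4h+2$ alternating steps. We obtain $c(\theta) = \lfloor (m+1)/h \rfloor -
  2$. For $h=2$, the Betti numbers of $X_\theta$ stabilize as $m \to \infty$ to
  the coefficients of
  \[
    1 + t^2 + 2t^4 + 3t^6 + 5t^8 + 7t^{10} + 11t^{12} + t^{13} + 15t^{14} +
    3t^{15} + \cdots \,.
  \]
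\end{example}

\section{Direct limits of toric Richardson varieties}\label{sec:toric}

In this section we fix $w \geq 1$ and consider skew shapes with at most $w$
boxes on each diagonal. After rescaling the loops, we regard $\Phi_\theta$ as a
map $X_\theta \to \Omega B_w$. Conjugation by $U(N)$ preserves $B_w$ and its
base point. Since $U(N)$ is connected, renumbering finitely many coordinates
does not change the homotopy class of a map to $\Omega B_w$.

The proof of part (b) below moves a subvariety inside a Richardson variety by
rotating two adjacent coordinates. Buch \cite{Bu} uses a motion of this kind to
compare the Chow classes of translated Richardson subvarieties.

\begin{prop}\label{prop:natural}
  {\rm(a)} The map $\Phi_{\theta \oplus \theta'}$ is homotopic to the loop
  product of $\Phi_\theta$ and $\Phi_{\theta'}$.\smallskip

  \noindent{\rm(b)} If $f : X_\theta \to X_{\theta'}$ is a coordinate embedding,
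  then $\Phi_{\theta'} \circ f$ is homotopic to $\Phi_\theta$.
\end{prop}
\begin{proof}
  Let $(a_j, b_j)$ be the profile of $\theta$, of length $n$. For $A = P_V
  \oplus P_{V'}$ and $t > n$, we have $A(t) = P_V \oplus P_{V'}(t-n)$. Part (a)
  follows from this, since $\ee(P_V) = 1$ and $\tr P_V = a_n$.

  For part (b), let $d = (d_0, \dots, d_N)$ be a sequence with $d_0=0$ and
  increments $\delta_i = d_i - d_{i-1} \in \{0,1\}$, and set
  \[
    X^d = \{ V \in \Gr(d_N,N) \mid \dim(V \cap \C^i) \geq d_i \,,\
    \dim(V^\perp \cap \C^i) \geq i - d_i - w \text{ for all } i \} \,.
  \]
  The proof of Lemma~\ref{lemma:retract} shows that \eqref{eqn:Phi}, with $d_i$
  in place of $a_i$, defines a map $\Phi^d : X^d \to \Omega B_w$. A
  \emph{placement} is a pair $(f,d)$, where $f(V) = \iota(V) \oplus \C^J$ is as
  in the definition of a coordinate embedding, such that $f(X_\theta) \subset
  X^d$. Both maps in (b) have the form $\Phi^d \circ f$, so it suffices to show
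  that all placements give homotopic maps.

  Give each position $i \in \{1,\dots,N\}$ the label $*$ if it is used by
  $\iota$, the label $1$ if $i \in J$, and the label $0$ otherwise. The
  following two moves preserve the homotopy class of $\Phi^d \circ f$. First, we
  may insert or delete a position whose label equals $\delta_i$, as this only
  inserts or deletes a pause in the loops and renumbers the coordinates. Second,
  we may exchange the labels at positions $i$ and $i+1$, keeping $d$ fixed,
  provided that the labels are distinct and the result is a placement. To see
  this, join the identity to the transposition by a path in the group $U(2)$
  acting on these two coordinates. Only the conditions involving $\C^i$ are
  affected. For a fixed subspace $V$, the function $\ell \mapsto \dim(V \cap
  (\C^{i-1} \oplus \ell))$ on lines in the coordinate plane takes its minimal
  value on all lines but at most one. Each of the two conditions therefore holds
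  along the entire path, since it holds at both ends.

  Associate to $(f,d)$ the lattice path from $(0,0)$ to $(n,a_n)$ whose $i$-th
  step is $(1,\delta_i)$ if the label is $*$, and is $(0,\delta_i -
  \varepsilon)$ if the label is $\varepsilon \in \{0,1\}$. The lower bounds
  $a_j$ and $b_j$ are attained on $X_\theta$ by coordinate subspaces. It follows
  that $(f,d)$ is a placement if and only if the vertices of this path belong to
  \[
    \cD = \{ (j,y) \in \Z^2 \mid 0 \leq j \leq n \text{ and }
    a_j + w_j - w \leq y \leq a_j \} \,.
  \]
  The two moves allow the following changes to a path inside $\cD$. We can
  insert or delete a zero step, or a pair of consecutive opposite steps $(0,\pm
  1)$. We can also exchange a step $(1,0)$ with the two steps $(1,1)$ and
  $(0,-1)$, in either order.

  The steps from $(j,y)$ to $(j+1,y')$, where $y'-y \in \{0,1\}$, are totally
  ordered by $y+y'$. Both $y$ and $y'$ are weakly increasing in this order, so
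  the steps inside $\cD$ form an interval. Its largest element goes from
  $(j,a_j)$ to $(j+1,a_{j+1})$. The allowed changes replace any other such step
  with the next one, at the cost of adding a step $(0,\pm 1)$. After doing this
  repeatedly, the steps $(0,\pm 1)$ in each column form a closed path and can be
  cancelled in pairs. We are left with the placement $(\mathrm{id}, (a_j))$,
  which gives $\Phi_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
  Take $w=1$. For a ribbon $\theta$ we have $\cL_\theta = \Omega B_1 =
  \Omega\Sigma\CP^\infty$, and the region $\cD$ contains a single point in each
  column $j$ with $0<j<n$. A coordinate embedding between varieties of ribbons
  $\theta$ and $\theta'$ therefore exhibits the level steps of $\theta$ as a
  subsequence of the level steps of $\theta'$, so $c(\theta) \leq c(\theta')$.
  Our assumption now implies that $c(\theta_i) \to \infty$.

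  The inclusions $X_{\theta_i} \to X_{\theta_{i+1}}$ are cofibrations. By
  Proposition~\ref{prop:natural}(b), the maps $\Phi_{\theta_i}$ can therefore be
  deformed successively so that they define a map $\Phi : R \to \Omega B_1$.
  This map is a weak equivalence by Theorem~\ref{thm:main}. Both spaces have the
  homotopy type of CW complexes, which proves part (a).

  For part (b), consider the two maps $R \times R \to \Omega B_1$ obtained by
  multiplying before and after applying $\Phi$. Proposition~\ref{prop:natural}
  shows that they are homotopic on each $X_{\theta_i} \times X_{\theta_i}$, and
  hence on every compact subset. By part (a) and James's theorem \cite{Ja}, $R
  \times R$ is homotopy equivalent to a CW complex with finite skeleta $R_m$ and
  only even-dimensional cells. The two maps are homotopic on each $R_m$, and the
  obstruction to a global homotopy lies in
  \[
    {\varprojlim_m}^1\ \pi_1 \operatorname{Map}(R_m, \Omega B_1) \,.
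  \]
  The odd homotopy groups of $\Omega B_1$ are finite, because they are finitely
  generated and the rational homotopy of a loop space injects into its rational
  homology. Induction on the cells of $R_m$ shows that all groups in the above
  tower are finite. The obstruction therefore vanishes.
\end{proof}

\end{document}
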